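\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint,stmaryrd}
\usepackage[margin=2.4cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\ve}{\mathbf{v}}
\newcommand{\we}{\mathbf{w}}
\newcommand{\no}{\mathbf{n}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\bet}{\boldsymbol{\eta}}
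\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dB}{\partial_t^{B}}
\newcommand{\dG}{d_\Gamma}
\newcommand{\bl}{\bar\lambda}

\begin{document}
\title{Optimal Rates in the Sharp Interface Limit of a Mass-Conserving Navier-Stokes/Allen-Cahn System with Different Viscosities in Two and Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider the mass-conserving Navier-Stokes/Allen-Cahn system with phase-dependent viscosity in two and three dimensions. We show that weak solutions converge to the two-phase Navier-Stokes system coupled to convective volume-preserving mean curvature flow for as long as the latter has a smooth solution. The initial data need no preparation beyond convergence of their energy, and this condition cannot be dropped. The error is of order $\eps$ plus the square root of the initial relative energy, and the order $\eps$ is optimal. In two dimensions we also justify the matched asymptotic expansion to every order on the whole time interval. Both results follow from one nonlinear stability estimate, which is uniform in the interfacial thickness $\eps$.
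\end{abstract}

\section{Introduction and Main Result}

A flow of two immiscible viscous fluids can be described by a free boundary problem, or by a phase field that passes from one fluid to the other across a layer of thickness $\eps$. To justify the second description as an approximation of the first, one would like to have convergence for as long as the free boundary stays smooth, for natural initial data, and with the correct rate. We prove such a result for the system
\begin{align}
\partial_t\ve_\eps+\ve_\eps\cdot\nabla\ve_\eps-\Div(2\nu(c_\eps)D\ve_\eps)+\nabla p_\eps&=-\eps\Div(\nabla c_\eps\otimes\nabla c_\eps),\qquad \Div\ve_\eps=0,\label{NS}\\
\partial_tc_\eps+\ve_\eps\cdot\nabla c_\eps-\Delta c_\eps+\frac1{\eps^2}f'(c_\eps)&=\frac{\lambda_\eps}{\eps},\qquad \lambda_\eps:=\frac1\eps\fint_\Omega f'(c_\eps)\,dx,\label{AC}
\end{align}
in $\Omega_{T_0}:=\Omega\times(0,T_0)$, together with
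\begin{equation}\label{BC}
(\ve_\eps,\partial_{\no}c_\eps)|_{\partial\Omega}=(0,0),\qquad(\ve_\eps,c_\eps)|_{t=0}=(\ve_{0,\eps},c_{0,\eps}).
\end{equation}
Here $\Omega\subset\R^d$, $d\in\{2,3\}$, is a bounded smooth domain, $D\ve=\frac12(\nabla\ve+\nabla\ve^T)$, and $\nu\in C^\infty(\R)$ is positive. The potential $f\in C^\infty(\R)$ is even and satisfies
\[
f(\pm1)=0,\qquad f>0\text{ elsewhere},\qquad\beta:=f''(1)>0,\qquad\liminf_{s\to\infty}f''(s)>0 .
\]
An example is $f(s)=\frac18(s^2-1)^2$. The system conserves $\int_\Omega c_\eps\,dx$ and dissipates the energy
\[
E_\eps(t):=\int_\Omega\Big(\frac12|\ve_\eps|^2+\frac\eps2|\nabla c_\eps|^2+\frac1\eps f(c_\eps)\Big)dx .
\]
The multiplier $\lambda_\eps$ is that of Rubinstein and Sternberg \cite{RS}. For the analysis of such systems with fixed $\eps$ we refer to Giorgini, Grasselli and Wu \cite{GGW}.

In the limit, $\Omega$ splits into two phases $\Omega^\pm(t)$ and an interface $\Gamma_t=\partial\Omega^+(t)\subset\Omega$, and
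\begin{align}
\partial_t\ve+\ve\cdot\nabla\ve-\nu^\pm\Delta\ve+\nabla p=0,\quad\Div\ve&=0&&\text{in }\Omega^\pm(t),\label{L1}\\
\llbracket\ve\rrbracket=0,\quad\llbracket2\nu^\pm D\ve-p\mathbf I\rrbracket\no&=-\sigma H\no&&\text{on }\Gamma_t,\label{L2}\\
V-\no\cdot\ve&=H-\fint_{\Gamma_t}H\,d\mathcal H^{d-1}&&\text{on }\Gamma_t,\label{L3}
\end{align}
with $\ve|_{\partial\Omega}=0$. The unit normal $\no$ points into $\Omega^+(t)$. The normal velocity $V$, the mean curvature $H$ and the jump $\llbracket\cdot\rrbracket$ refer to $\no$. Moreover $\nu^\pm=\nu(\pm1)$ and $\sigma=\int_{-1}^1\sqrt{2f}\,ds$. We call a solution \emph{smooth} on $[0,T_0]$ if the $\Gamma_t$ are smoothly evolving nonempty compact hypersurfaces, not necessarily connected, and $\ve,p$ are smooth up to the boundary in both space-time phases. We write $\dG$ for the signed distance to $\Gamma_t$, positive in $\Omega^+(t)$, and
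\[
\chi:=\pm1\text{ in }\Omega^\pm(t),\qquad\lambda_0(t):=\frac\sigma2\fint_{\Gamma_t}H\,d\mathcal H^{d-1},\qquad|\Gamma_t|:=\mathcal H^{d-1}(\Gamma_t).
\]

Two methods have led to convergence rates for problems of this kind. The first combines matched asymptotic expansions with a spectral estimate and goes back to de Mottoni and Schatzman \cite{DS}. Chen, Hilhorst and Logak \cite{CHL} used it for \eqref{AC} without flow. Without mass conservation, it was applied to a Stokes/Allen-Cahn system by Abels and Liu \cite{AL}, to different viscosities in two dimensions by Abels and Fei \cite{AF}, and to three dimensions by Abels, Fei, Liu and Moser \cite{AFLM}. The work closest to ours is that of Abels and Mumtaz \cite{AM}. They prove convergence of strong solutions of \eqref{NS}--\eqref{BC} for $d=2$ on a possibly short interval $[0,T_1]\subset[0,T_0]$. In \cite{AF,AFLM,AM} the data have to agree with an asymptotic expansion up to $O(\eps^{N+1/2})$, where $N\ge3$.

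The second method is the relative energy method of Fischer, Laux and Simon \cite{FLS}, which admits general data. It was extended to the non-conserving Navier-Stokes/Allen-Cahn system by Hensel and Liu \cite{HL} and, for vanishing mobility, by Abels, Fischer and Moser \cite{AFM}. Both papers assume constant viscosity, and different viscosities are explicitly left aside in \cite{HL}. Kroemer and Laux \cite{KL} treat a volume constraint without flow, for a different multiplier that acts only in the interfacial layer. For constant viscosity and $d=2$, Liu and Tonegawa \cite{LT} recently proved convergence of the non-conserving system to a Brakke-type flow for all times.

To measure the initial error, let $q_0:=\sqrt{2f}$ on $[-1,1]$ and $q_0:=-\sqrt{2f}$ elsewhere. This function is smooth. Put $\psi(s):=\int_0^sq_0$ and $\bxi_0:=\zeta(\dG)\nabla\dG|_{t=0}$, with the cut-off function $\zeta$ from Section~\ref{sec:coord}. For a parameter $\lambda_*\in\R$ let $\tilde c:=c_{0,\eps}-\eps\lambda_*/\beta$ and
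\begin{equation}\label{E0}
\cE_\eps:=\int_\Omega\Big(\frac12|\ve_{0,\eps}-\ve|^2+\frac\eps2|\nabla\tilde c|^2+\frac1\eps f(\tilde c)-\bxi_0\cdot\nabla\psi(\tilde c)+|\dG|(\tilde c-\chi)^2\Big)\Big|_{t=0}dx\ \ge0 .
\end{equation}
For $\lambda_*=0$ this is the relative energy of \cite{FLS,HL} plus a weighted bulk error. Weak solutions are defined in Section~\ref{sec:spaces}. The field $\ba$ below is the tangential part of $2\nu^\pm D\ve\,\no$, extended off the interface as in Lemma~\ref{lem:jump}. Our main result is:

\begin{thm}\label{thm:main}
Let $d\in\{2,3\}$, let $(\ve,\Gamma)$ be a smooth solution of \eqref{L1}--\eqref{L3} on $[0,T_0]$, and let $K_0\ge1$, $\lambda_*\in\R$. Then there are $\eps_0,\gamma_0,C>0$ with the following property. If $\eps\in(0,\eps_0]$, if $(\ve_\eps,c_\eps)$ is a weak solution of \eqref{NS}--\eqref{BC} with $|c_{0,\eps}|\le K_0$, and if $\gamma_\eps:=\eps+\cE_\eps^{1/2}$, then
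\begin{align}
\sup_{0\le t\le T_0}\big(\|\ve_\eps-\ve\|_{L^2(\Omega)}+\|c_\eps-\chi\|_{L^1(\Omega)}\big)&\le C\gamma_\eps,\label{main1}\\
\Big\|\nabla(\ve_\eps-\ve)-\Big(\frac1{\nu(c_\eps)}-\frac1{\nu(\chi)}\Big)\ba\otimes\no\Big\|_{L^2(\Omega_{T_0})}&\le C\gamma_\eps.\label{main2}
\end{align}
If $\gamma_\eps\le\gamma_0$, then also $\|\lambda_\eps-\lambda_0\|_{L^1(0,T_0)}\le C\gamma_\eps$.

With $\lambda_*=0$, the estimates \eqref{main1} and \eqref{main2} hold as well for the non-conserving system, in which $\lambda_\eps$ and the mean value in \eqref{L3} are replaced by $0$.
\end{thm}

\begin{cor}\label{cor:main}
Let $(\ve,\Gamma)$ be as above and let $(\ve_\eps,c_\eps)$ be weak solutions with $|c_{0,\eps}|\le K_0$. Assume that $\ve_{0,\eps}\rightharpoonup\ve(0)$ in $L^2(\Omega)$, $c_{0,\eps}\to\chi(0)$ in $L^1(\Omega)$, and
\begin{equation}\label{enconv}
\limsup_{\eps\to0}E_\eps(0)\le\tfrac12\|\ve(0)\|_{L^2(\Omega)}^2+\sigma|\Gamma_0| .
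\end{equation}
Then $\ve_\eps\to\ve$ in $L^\infty(0,T_0;L^2)\cap L^2(0,T_0;H^1)$, $c_\eps\to\chi$ in $L^\infty(0,T_0;L^1)$, and $\lambda_\eps\to\lambda_0$ in $L^1(0,T_0)$.
\end{cor}

For better prepared data we obtain estimates of every order, again up to the time $T_0$.

\begin{thm}\label{thm:high}
In the situation of Theorem~\ref{thm:main} let $d=2$, let $\Gamma_t$ be connected, and let $k,R>0$. There are $c_A,\ve_A,\lambda_A$, given by the matched asymptotic expansion of the limit solution, and $\eps_0,C>0$ such that the following holds for $\eps\in(0,\eps_0]$. Let $(\ve_\eps,c_\eps)$ be a weak solution with $|c_{0,\eps}|\le K_0$, and put $u=c_\eps-c_A$, $\bU=\ve_\eps-\ve_A$. If
\begin{equation}\label{highdata}
\|\bU(0)\|_{L^2}+\eps^{-\frac12}\|u(0)\|_{L^2}+\eps^{\frac12}\|\nabla u(0)\|_{L^2}\le R\eps^k,
\end{equation}
then, with $\nabla_\tau=(\mathbf I-\no\otimes\no)\nabla$ and $\Gamma_t(\delta)$ as in Section~\ref{sec:coord},
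\begin{align*}
\sup_{0\le t\le T_0}\big(\|\bU\|_{L^2}+\|u\|_{L^1}\big)+\|\lambda_\eps-\lambda_A\|_{L^2(0,T_0)}&\le C\eps^k,\\
\sup_{0\le t\le T_0}\big(\|u\|_{L^2}+\|(\eps+|\dG|)\nabla u\|_{L^2}+\|\nabla_\tau u\|_{L^2(\Gamma_t(\delta))}\big)+\|(\nabla\bU,\eps^2\nabla^2u)\|_{L^2(\Omega_{T_0})}&\le C\eps^{k-\frac12}.
\end{align*}
\end{thm}

\begin{rem}
\begin{enumerate}
\item Let $\theta_0$ be the optimal profile, given by $\theta_0'=q_0(\theta_0)$ and $\theta_0(0)=0$. The data $c_{0,\eps}=\theta_0(\dG/\eps)$, $\ve_{0,\eps}=\ve(0)$ have $\cE_\eps=O(\eps^2)$ with $\lambda_*=0$. The data of \cite{AM} have $\cE_\eps=O(\eps^2)$ with $\lambda_*=\lambda_0(0)$. We allow $K_0>1$ because the bulk values of the expansion are $\pm1+\eps\lambda_0/\beta+O(\eps^2)$.
\item The order $\eps$ in \eqref{main1} is optimal. Without the layer term in \eqref{main2} the exact order is in general $\eps^{1/2}$. Corollary~\ref{cor:main} is false if \eqref{enconv} is replaced by boundedness of the energy. These claims are proved in Appendix~\ref{app}.
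\item The norms in Theorem~\ref{thm:high} are not the same as in \cite[Theorem~1.1]{AM}. The assumption made there with index $N$ gives \eqref{highdata} only with $k=N-1$. Moreover, $c_A$ in \cite{AM} contains a correction depending on $\ve_\eps$, which gains a factor $\eps^{1/2}$ in $\|u\|_{L^2}$. Our $c_A$ does not depend on the solution. For $k=N+\frac12$ the orders of $\|u\|_{L^2}$ and $\|\bU\|_{L^2}$ are those of \cite{AFLM}.
\item Theorem~\ref{thm:high} is restricted to $d=2$ only because we take the expansion from \cite{AM}. The stability estimate behind it holds for $d=3$, but there we do not construct approximate solutions beyond first order. Theorem~\ref{thm:main} does not use the expansion of \cite{AM}.
\end{enumerate}
\end{rem}

The proof applies the calibration of \cite{FLS} to the difference of two phase fields, namely the solution and an approximate solution. No spectral estimate is needed, and no term of order $\eps$ is lost. There are two obstacles. First, the multiplier moves the bulk values by $O(\eps)$, so that the usual relative energy is of size $\eps$ rather than $\eps^2$. We remove this effect by tilting $q_0$, and we include in the approximate solution an initial layer in which the multiplier relaxes. Second, different viscosities produce an error in the stress whose $L^2$-norm is only the square root of the displacement of the interface. The idea of compensating it by an additional velocity field is due to Fischer and Hensel \cite{FH}, who construct such a field for sharp interfaces from regularized height functions. We obtain it instead from a single Stokes problem whose right-hand side is an explicit expression in the two phase fields.

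Section~\ref{sec:prelim} fixes the geometry, the notion of solution and the tilted potential. Approximate solutions are constructed in Section~\ref{sec:approx}. Section~\ref{sec:proof} contains the stability estimate and the proofs of the results above. Optimality is discussed in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

We write $\int$ for $\int_\Omega dx$ and $\|\cdot\|$, $(\cdot,\cdot)$ for the norm and product of $L^2(\Omega)$, and $(\nabla\ve)_{ij}=\partial_jv_i$. Constants, including those in $O(\cdot)$ and $\simeq$, do not depend on $x$, $t$, $\eps$ or the weak solution. The parameter $\eps$ is always sufficiently small.

\subsection{Coordinates and the Limit Velocity}\label{sec:coord}

Let $\Gamma(r):=\{(x,t):|\dG|<r\}$, with time slices $\Gamma_t(r)$. We fix $\delta>0$ such that $\operatorname{dist}(\Gamma_t,\partial\Omega)>4\delta$ and the coordinates $x=x'+\dG\no(x')$, $x'\in\Gamma_t$, are smooth on $\overline{\Gamma(4\delta)}$. There we put $\no=\nabla\dG$. We choose $\zeta_1\in C_0^\infty((-4\delta,4\delta))$ with $0\le\zeta_1\le1$ and $\zeta_1=1$ on $[-3\delta,3\delta]$, and set
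\[
\zeta(r):=\Big(1-\frac{r^2}{4\delta^2}\Big)\zeta_1(2r).
\]
On $\Gamma_t$ we have $\partial_t\dG=-V$ and $\Delta\dG=-H$. Since $\ve$ is Lipschitz and solenoidal, \eqref{L3} gives
\begin{equation}\label{law}
\partial_t\dG+\ve\cdot\no-\Delta\dG-\tfrac2\sigma\lambda_0=O(|\dG|)\ \text{ in }\Gamma(4\delta),\qquad\int_{\Gamma_t}V\,d\mathcal H^{d-1}=0 .
\end{equation}
A \emph{tangential field} is a smooth vector field $\btau$, independent of $\eps$, with support in $\Gamma(\delta/2)$ and $\btau\cdot\no=0$.

\begin{lem}\label{lem:jump}
There are tangential fields $\ba,\btau_1,\dots,\btau_d$ and a smooth symmetric matrix field $\bQ$ such that, with $\bS:=\ba\otimes\no+\no\otimes\ba$,
\begin{equation}\label{jump}
2D\ve=\frac{\bS}{\nu(\chi)}+\bQ+O(|\dG|),\qquad\bQ:\nabla\bet=\sum_i\btau_i\cdot\nabla\eta_i\quad\text{if }\Div\bet=0 .
\end{equation}
\end{lem}
\begin{proof}
On $\Gamma_t$ let $\ba$ be the tangential part of $2\nu^\pm D\ve^\pm\no$. By \eqref{L2} it is the same on both sides. The matrices $\bQ^\pm:=2D\ve^\pm-\bS/\nu^\pm$ have no mixed normal-tangential entries. Their tangential blocks agree because $\llbracket\ve\rrbracket=0$, and both are trace free. Hence $\bQ^+=\bQ^-=:\bQ$, and $\bQ\no=\pi\no$ for a scalar $\pi$. We extend $\ba,\bQ,\pi$ constantly along normals and cut them off inside $\Gamma(\delta/2)$. The $\btau_i$ are the rows of $\bQ-\pi\mathbf I$.
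\end{proof}

The following algebraic identity will be used twice. If $2D\ve_1=\bS/\nu_1+\bQ_1$, then
\begin{equation}\label{visc}
2\nu_2D(\ve_1+\we)-2\nu_1D\ve_1=\nu_2\Big(2D\we-\Big(\frac1{\nu_2}-\frac1{\nu_1}\Big)\bS\Big)+(\nu_2-\nu_1)\bQ_1 .
\end{equation}

\subsection{Function Spaces and Weak Solutions}\label{sec:spaces}

Let $\cV:=\{\bet\in H^1_0(\Omega)^d:\Div\bet=0\}$. Since $d\le3$, we have $W^1_4(\Omega)\hookrightarrow L^\infty(\Omega)$ and the inequalities of Agmon and Gagliardo--Nirenberg,
\begin{equation}\label{interp}
\|\eta\|_{L^\infty}^2\le C\|\eta\|_{H^1}\|\eta\|_{H^2},\qquad\|\nabla\eta\|_{L^4}^2\le C\|\eta\|_{L^\infty}\|\eta\|_{H^2}.
\end{equation}
If $\int g=0$, the Stokes problem $-\Delta\we+\nabla p=\mathbf f$, $\Div\we=g$, $\we|_{\partial\Omega}=0$ has a unique solution $\we$, and
\begin{equation}\label{stokes}
\|\we\|_{W^{j+1}_r}\le C\big(\|\mathbf f\|_{W^{j-1}_r}+\|g\|_{W^j_r}\big),\qquad j=0,1,2,\quad1<r<\infty,
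\end{equation}
see \cite{AG} and \cite[Section~IV.6]{Galdi}. The corresponding estimate holds for the Dirichlet Laplacian. For $g=0$ we write $\we=\mathcal A^{-1}\mathbf f$.

\begin{defn}
A \emph{weak solution} of \eqref{NS}--\eqref{BC} is a pair
\begin{align*}
\ve_\eps&\in C_w([0,T_0];L^2)\cap L^2(0,T_0;\cV),\\
c_\eps&\in C_w([0,T_0];H^1)\cap L^2(0,T_0;H^2)\cap W^1_1(0,T_0;L^2)\cap L^\infty(\Omega_{T_0})
\end{align*}
that satisfies \eqref{NS} in $\mathcal D'(0,T_0;\cV')$, \eqref{AC} and \eqref{BC} almost everywhere, and for all $t\in[0,T_0]$
\begin{equation}\label{energy}
E_\eps(t)+\int_0^t\!\!\int\big(2\nu(c_\eps)|D\ve_\eps|^2+\eps|\partial_tc_\eps+\ve_\eps\cdot\nabla c_\eps|^2\big)\,dt'\le E_\eps(0).
\end{equation}
\end{defn}
By \eqref{interp} we have $\nabla c_\eps\in L^4(\Omega_{T_0})$. Hence $\partial_t\ve_\eps\in L^{4/3}(0,T_0;\cV')$, as for Leray--Hopf solutions.

\begin{lem}\label{lem:max}
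For every $K_0$ there is $K\ge2$ such that $|c_{0,\eps}|\le K_0$ implies $|c_\eps|\le K$.
\end{lem}
\begin{proof}
Choose $K\ge\max(2,K_0)$ such that $f'$ is increasing on $[K,\infty)$ and $|f'|\le f'(K)$ on $[-K,K]$. Let $F(s)=\frac12(|s|-K)_+^2$. Then $(f'(s)-f'(s'))(F'(s)-F'(s'))\ge0$ for all $s,s'$. Integration over $\Omega\times\Omega$ gives $\int(f'(c_\eps)-\eps\lambda_\eps)F'(c_\eps)\ge0$. Testing \eqref{AC} with $F'(c_\eps)$ now shows that $\int F(c_\eps)$ does not increase.
\end{proof}

\subsection{The Stretched Variable}\label{sec:stretched}

Let $h$ and $\bl$ be smooth functions on $\Gamma(4\delta)$ and $[0,T_0]$, respectively. They may depend on $\eps$ and are assumed to satisfy
\begin{equation}\label{hl}
\begin{gathered}
\no\cdot\nabla h=0,\qquad|\nabla^j(h,\eps\partial_th,\partial_t\nabla h)|\le C_j\quad(j\ge0),\\
\|\bl\|_{W^1_1(0,T_0)}\le C,\qquad\eps\partial_th+\tfrac2\sigma(\bl-\lambda_0)=O(\eps).
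\end{gathered}
\end{equation}
Let $\bar\vartheta$ be smooth, odd and nondecreasing, with $\bar\vartheta(r)=r$ on $[0,\delta]$ and $\bar\vartheta$ constant on $[2\delta,\infty)$. With $d_A:=\dG-\eps h$ we define
\[
\vartheta:=\bar\vartheta(d_A),\qquad\bxi:=\zeta(d_A)\frac{\nabla d_A}{|\nabla d_A|},\qquad\bB:=-\zeta_1(\dG)\,\partial_td_A\frac{\nabla d_A}{|\nabla d_A|^2},
\]
extended by constants outside $\Gamma(4\delta)$. These fields are bounded together with their spatial derivatives, and $\partial_t\bxi$ is bounded. The components of $\bxi$ and $\nabla\vartheta$ orthogonal to $\no$ are $O(\eps)$. We put
\[
\rho:=\vartheta/\eps,\qquad\omega:=(\vartheta^2+\eps^2)^{1/2}\simeq\eps+|\dG|,\qquad\dB:=\partial_t+\bB\cdot\nabla .
\]
A weight of this type is also used in \cite{AFLM}. Any exponentially decaying function of $\rho$ is $O(\eps^j\omega^{-j})$ for every $j\geq0$.

\begin{lem}
We have
\begin{gather}
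\dB\vartheta=\dB|\bxi|^2=0,\qquad\dB\bxi+(\nabla\bB)^T\bxi=O(\eps^2),\label{G1}\\
1-|\bxi|^2\simeq\vartheta^2,\qquad\omega^{-1}|\bxi-\nabla\vartheta|+|\nabla(\bxi-\nabla\vartheta)|+|(\nabla\bxi)\bxi|+|(\nabla\bxi)^T\bxi|\le C\omega,\label{G2}\\
(\bB-\ve)\cdot\bxi+\Div\bxi+\tfrac2\sigma\bl=O(\omega),\label{G3}\\
\eps\int\omega^{-2}|\eta|\le C\|\eta\|_{W^1_1}\qquad\text{for all }\eta\in W^1_1(\Omega).\label{G4}
\end{gather}
\end{lem}
\begin{proof}
In $\Gamma(3\delta)$, which contains the supports of $\bxi$ and $\nabla\vartheta$, we have $\dB d_A=0$. Differentiation gives $\dB\nabla d_A+(\nabla\bB)^T\nabla d_A=0$. Together with $|\nabla d_A|^2=1+\eps^2|\nabla h|^2$ this proves \eqref{G1}.

The first relation in \eqref{G2} follows from the definition of $\zeta$. The other bounds in \eqref{G2} and \eqref{G3} are trivial where $|\vartheta|\geq\delta$. Where $|\vartheta|<\delta$, the field $\bxi-\nabla\vartheta$ equals $\nabla d_A$ times a factor that is $O(\omega^2)$ with gradient $O(\omega)$, and $\nabla^2d_A\nabla d_A=O(\eps^2)$. This gives \eqref{G2}. In the same region the left-hand side of \eqref{G3} is $-\partial_t\dG+\eps\partial_th-\ve\cdot\no+\Delta\dG+\frac2\sigma\bl+O(\omega)$, and we use \eqref{law} and \eqref{hl}.

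For \eqref{G4} note that $\eps\int\omega^{-2}dr\le C$ and $\sup|\eta|\le C\int(|\eta|+|\partial_r\eta|)\,dr$ on every normal segment of $\Gamma_t(\delta)$.
\end{proof}

\subsection{The Tilted Potential}

The function $q_0$ satisfies $q_0q_0'=f'$ and has simple zeros at $\pm1$, with $q_0'(\pm1)^2=\beta$. We define
\[
q_1(s):=\frac1{q_0(s)}\int_{-1}^s\Big(\frac2\sigma q_0(s')-1\Big)ds',\qquad\alpha:=\eps\bl(t),\qquad q:=q_0+\alpha q_1,\qquad\Psi(s):=\int_0^sq(s')\,ds' .
\]
The integral in $q_1$ vanishes at $s=\pm1$, so $q_1$ is smooth. We suppress the dependence of $q$ and $\Psi$ on $\alpha$. From $(q_0q_1)'=\frac2\sigma q_0-1$ we obtain
\begin{equation}\label{tilt}
f'-\alpha=qq'-\frac{2\alpha}\sigma q-\alpha^2\Big(q_1q_1'-\frac2\sigma q_1\Big),\qquad q_1(\pm1)=-\frac{q_0'(\pm1)}\beta .
\end{equation}
Thus, to first order in $\alpha$, a constant multiplier for the potential $f$ acts like a multiplier of the type studied in \cite{KL} for the potential $\frac12q^2$.

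As in \cite{CHL}, let $\theta_1$ be the bounded solution of
\begin{equation}\label{theta1}
-\theta_1''+f''(\theta_0)\theta_1=1-\tfrac2\sigma\theta_0',\qquad\theta_1(0)=0 .
\end{equation}
It exists because the right-hand side is orthogonal to $\theta_0'$. As $\rho\to\pm\infty$, the functions $\theta_0\mp1$ and $\theta_1-1/\beta$ decay exponentially with all derivatives. The functions $\theta_0'\theta_1'-\theta_0''\theta_1$ and $(q_0q_1)(\theta_0)$ have the same derivative and vanish at $-\infty$. Dividing by $\theta_0'$ we find
\begin{equation}\label{theta1b}
\theta_1'=q_0'(\theta_0)\theta_1+q_1(\theta_0).
\end{equation}

For a phase field $c$ we introduce
\begin{gather}
m_c:=\frac{q(c)}{\sqrt\eps},\qquad\bz_c:=\sqrt\eps\nabla c-m_c\bxi,\qquad y_c:=m_c-\sqrt\eps\,\bxi\cdot\nabla c=(1-|\bxi|^2)m_c-\bxi\cdot\bz_c,\notag\\
M_c:=-\eps\Delta c+\frac{(qq')(c)}\eps+q(c)\Div\bxi=-\sqrt\eps\Div\bz_c+\frac{q'(c)}{\sqrt\eps}\,y_c .\label{Mc}
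\end{gather}
For $c=c_\eps$ and $c=c_A$ we use the subscripts $\eps$ and $A$. If $c\in H^2(\Omega)$ and $\bet\in\cV$, integration by parts gives
\begin{gather}
\eps\int\nabla c\otimes\nabla c:\nabla\bet=-\eps\int\Delta c\,\bet\cdot\nabla c=\int\big(M_c\nabla c+\Psi(c)\nabla\Div\bxi\big)\cdot\bet,\label{cap}\\
\int M_c\,\bxi\cdot\nabla c=\int(\bz_c+m_c\bxi)\cdot(\nabla\bxi)(\bz_c+m_c\bxi)-\frac12\int\big(|\bz_c|^2+(1-|\bxi|^2)m_c^2\big)\Div\bxi .\label{stress}
\end{gather}
In \eqref{stress} we used that $|\bz_c|^2+(1-|\bxi|^2)m_c^2=\eps|\nabla c|^2+m_c^2-2q(c)\,\bxi\cdot\nabla c$.

\section{Construction of the Approximate Solutions}\label{sec:approx}

The stability estimate uses only the following properties of an approximate solution.

\begin{defn}\label{def:adm}
Let $c_A$ be smooth and $\ve_A$ Lipschitz on $\overline{\Omega_{T_0}}$, with $\partial_\no c_A|_{\partial\Omega}=0$ and $\ve_A(t)\in\cV$, and let $\lambda_A\in C([0,T_0])$. The family $(c_A,\ve_A,\lambda_A)$, indexed by $\eps$, is \emph{admissible} if for some $(h,\bl)$ as in \eqref{hl}
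\begin{gather}
c_A=\theta_0(\rho)+\alpha\theta_1(\rho)+\eps^2c_2,\qquad|c_2|+\eps|\nabla c_2|+\eps|\partial_tc_2|+\eps^2|\nabla^2c_2|\le C,\label{A1}\\
\ve_A=\ve+O(\eps),\qquad2D\ve_A=\frac{\bS}{\nu(c_A)}+\bQ+O(\omega).\label{A2}
\end{gather}
It has \emph{residual} $\cR>0$ if
\begin{align*}
\partial_t\ve_A+\ve_A\cdot\nabla\ve_A-\Div(2\nu(c_A)D\ve_A)+\eps\Div(\nabla c_A\otimes\nabla c_A)&=\bR_1+\bR_2\quad\text{in }\cV',\\
\partial_tc_A+\ve_A\cdot\nabla c_A-\Delta c_A+\eps^{-2}f'(c_A)-\eps^{-1}\lambda_A&=R_3,\qquad\frac d{dt}\int c_A=R_4,
\end{align*}
where $\|\bR_1\|_{L^2(0,T_0;\cV')}+\|\bR_2\|_{L^1(0,T_0;L^2)}+\sqrt\eps\|R_3\|_{L^2(\Omega_{T_0})}+\|R_4\|_{L^2(0,T_0)}\le\cR$.
\end{defn}

\begin{thm}\label{thm:approx}
\begin{enumerate}
\item Let $d\in\{2,3\}$ and $\lambda_*\in\R$. There is an admissible family with residual $C\eps$ such that $h|_{t=0}=0$, $\bl(0)=\lambda_*$, $\|\lambda_A-\lambda_0\|_{L^1(0,T_0)}\le C\eps$, and
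\begin{equation}\label{A3}
\nabla(\ve_A-\ve)=\Big(\frac1{\nu(c_A)}-\frac1{\nu(\chi)}\Big)\ba\otimes\no+O(\eps).
\end{equation}
\item Let $d=2$, let $\Gamma_t$ be connected, and let $k>0$. There is an admissible family with residual $C\eps^k$.
\end{enumerate}
\end{thm}

We first draw some consequences from \eqref{A1} alone.

\begin{lem}\label{lem:cA}
If \eqref{A1} holds, then
\begin{gather*}
|q(c_A)|+\eps|\nabla c_A|\le C\eps^2\omega^{-2},\qquad|c_A-\chi|\le C(\eps^2\omega^{-2}+\eps),\\
|\bz_A|+|y_A|\le C\eps^{3/2},\qquad|M_A|\le C\eps,\qquad|\dB c_A|\le C\eps(1+|\bl'|).
\end{gather*}
\end{lem}
\begin{proof}
Taylor's formula and \eqref{theta1b} give $q(c_A)=(\theta_0'+\alpha\theta_1')(\rho)+\eps^2c_3$ with $|c_3|+\eps|\nabla c_3|\le C$. The first line follows, since $\operatorname{sgn}\rho=\chi$ for $|\rho|\geq C$. Moreover,
\[
\sqrt\eps\,\bz_A=(\theta_0'+\alpha\theta_1')(\rho)(\nabla\vartheta-\bxi)+\eps^3\nabla c_2-\eps^2c_3\bxi .
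\]
By \eqref{G2} this field is $O(\eps^2)$ and its gradient is $O(\eps)$. The bounds for $y_A$ and $M_A$ follow from their second representations in and above \eqref{Mc}. The last bound holds because $\dB\rho=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}, part 1]
\emph{Step 1: The initial layer.} Let $\lambda_A=\bl$ and $h=h(t)$ solve
\begin{equation}\label{ode}
\eps\bl'=-\frac{4\beta|\Gamma_t|}{\sigma|\Omega|}(\bl-\lambda_0),\qquad\eps h'=-\frac2\sigma(\bl-\lambda_0),\qquad\bl(0)=\lambda_*,\quad h(0)=0 .
\end{equation}
By variation of constants, $|\bl-\lambda_0|\le C(\eps+e^{-t/(C\eps)})$. Hence $\|\bl-\lambda_0\|_{L^1}\le C\eps$, the functions $\bl',h'$ are bounded in $L^1(0,T_0)$, and $\eps\bl',\eps h'$ are uniformly bounded. In particular \eqref{hl} holds and $\int_0^{T_0}|\alpha'|^2dt\le C\eps$.

\emph{Step 2: The ansatz.} We put
\[
c_A:=\Theta(\rho,\alpha),\qquad\Theta:=\theta_0+\alpha\theta_1-\alpha^2\frac{f'''(1)}{2\beta^3}\theta_0 .
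\]
Then \eqref{A1} holds, and $\nabla c_A=0$ near $\partial\Omega$. Define $W(s,t)$ by
\[
\partial_s^2W=\frac1{\nu(\theta_0(s-h(t)))}-\frac1{\nu(\operatorname{sgn}s)},\qquad W=\partial_sW=0\text{ at }s=0 .
\]
Then $|\partial_sW|+|W/s|\le C$ and $|\partial_t\partial_sW|+|\partial_tW/s|\le C|h'|$. With $W$ evaluated at $s=\dG/\eps$, let $\ve_A:=\ve+\we_A$, where
\[
\we_A:=\eps^2\Div\big(W(\ba\otimes\no-\no\otimes\ba)\big)=\eps\,\partial_sW\,\ba+\eps^2W\Div(\ba\otimes\no-\no\otimes\ba).
\]
This field is Lipschitz, has compact support, and is solenoidal because the matrix is skew-symmetric. It satisfies
\begin{equation}\label{wA}
\we_A=O(\eps),\qquad\nabla\we_A=\partial_s^2W\,\ba\otimes\no+O(\eps),\qquad\partial_t\we_A=O(\eps^2\omega^{-2}+\eps)+O(\eps|h'|).
\end{equation}
This gives \eqref{A3} and, with \eqref{jump}, also \eqref{A2}.

\emph{Step 3: The Allen-Cahn equation and the mass.} We claim that
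\[
-\partial_\rho^2\Theta+f'(\Theta)-\alpha+\tfrac{2\alpha}\sigma\partial_\rho\Theta=O(\eps^4\omega^{-2}+\eps^3).
\]
Indeed, the coefficients of $\alpha^0$ and $\alpha^1$ vanish by the equations for $\theta_0$ and $\theta_1$, and the last term of $\Theta$ makes the coefficient of $\alpha^2$ decay exponentially. Where $|\vartheta|<\delta$ we have $|\nabla\vartheta|=1$, and elsewhere the $\rho$-derivatives of $\Theta$ are exponentially small. Therefore
\[
R_3=\frac{\partial_\rho\Theta}\eps\Big(\partial_t\vartheta+\ve_A\cdot\nabla\vartheta-\Delta\vartheta-\frac2\sigma\bl\Big)+O(\eps^2\omega^{-2}+\eps+|\alpha'|).
\]
The bracket is $O(\omega)$ by \eqref{law} and \eqref{ode}, so the first term is $O(\eps^2\omega^{-2})$ as well. With \eqref{G4} and Step 1 we get $\eps\|R_3\|^2_{L^2(\Omega_{T_0})}\le C\eps^2$. Integration in normal coordinates, \eqref{law} and \eqref{ode} give
\[
R_4=\int\Big(\frac{\partial_\rho\Theta}\eps\partial_t\vartheta+\alpha'\partial_\alpha\Theta\Big)=-2\int_{\Gamma_t}(V+\eps h')\,d\mathcal H^{d-1}+\frac{|\Omega|}\beta\eps\bl'+O(\eps)=O(\eps).
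\]

\emph{Step 4: The momentum equation.} Let $\bet\in\cV$. The limit solution satisfies
\[
\int(\partial_t\ve+\ve\cdot\nabla\ve)\cdot\bet+\int2\nu(\chi)D\ve:D\bet=\sigma\int_{\Gamma_t}H\no\cdot\bet\,d\mathcal H^{d-1}.
\]
We compare term by term, using that $\int(\eps^2\omega^{-2}+\eps)|\bet|\le C\eps\|\nabla\bet\|$ by \eqref{G4}. The part $O(\eps|h'|)$ of $\partial_t\we_A$ in \eqref{wA} is taken as $\bR_2$. It is $O(\eps)$ in $L^1(0,T_0;L^2)$. The remaining part and $\ve_A\otimes\ve_A-\ve\otimes\ve=O(\eps)$ contribute $O(\eps\|\nabla\bet\|)$.

By \eqref{visc}, \eqref{A3} and Lemma~\ref{lem:cA}, the viscous stresses differ by $(\nu(c_A)-\nu(\chi))\bQ+O(\eps)$. On the support of $\bQ$ the factor $\nu(c_A)-\nu(\chi)$ depends only on $\dG$ and $t$. We use \eqref{jump} and integrate by parts along the $\btau_i$. The viscous terms then differ by at most $C\int|c_A-\chi||\bet|+C\eps\|\nabla\bet\|\le C\eps\|\nabla\bet\|$.

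Finally, \eqref{cap} and Lemma~\ref{lem:cA} show that, up to $O(\eps\|\nabla\bet\|)$, the capillary term equals
\[
\int\psi(\chi)\,\bet\cdot\nabla\Div\bxi=-\sigma\int_{\Gamma_t}\Div\bxi\;\no\cdot\bet\,d\mathcal H^{d-1}.
\]
Since $\Div\bxi=-H+O(\eps)$ on $\Gamma_t$, we conclude that $\|\bR_1\|_{\cV'}\le C\eps$.
\end{proof}

For the second part we quote the expansion of \cite[Theorems~3.1 and 3.2, Appendix~A]{AM}, whose hydrodynamic part is that of \cite{AF}. We take $T_\eps=T_0$ and $\mathbf u=0$ there, so that no terms of fractional order occur. The growth of $f$ plays no role in this construction.

\medskip\noindent\emph{For every $N\ge3$ there are smooth $c_A,\tilde\ve_A,\lambda_A$ on $[0,T_0]$ that satisfy the boundary conditions, have residual $C\eps^N$, and satisfy $\|\Div\tilde\ve_A\|_{L^2(\Omega_{T_0})}\le C\eps^N$. They are glued by a fixed cut-off function from finite outer sums $\sum\eps^j(c_j^\pm,\ve_j^\pm)(x,t)$ and finite inner sums $\sum\eps^j(\hat c_j,\hat\ve_j)(\dG/\eps-h,x,t)$, where $h=\sum\eps^jh_{j+1}(x',t)$. All coefficients are smooth and independent of $\eps$. As $\rho\to\pm\infty$, the inner coefficients converge exponentially to the outer ones with all derivatives. Moreover $\hat c_0=\theta_0$, $\hat c_1=\lambda_0\theta_1$, $\ve_0^\pm=\ve$ in $\Omega^\pm(t)$, and $\hat\ve_0(\rho,\cdot,t)=\ve$ on $\Gamma_t$.}

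\begin{proof}[Proof of Theorem~\ref{thm:approx}, part 2]
Let $N\ge2k+11$ and $\bl=\lambda_0$. The quoted properties give \eqref{hl}, \eqref{A1} and $\tilde\ve_A=\ve+O(\eps)$.

\emph{Step 1: The divergence.} We have $\|\Div\tilde\ve_A\|_{H^8(\Omega_{T_0})}\le C\eps^{-9}$. By interpolation, $\Div\tilde\ve_A=O(\eps^{k+1})$ in $H^4(\Omega_{T_0})\hookrightarrow C^2(\overline{\Omega_{T_0}})$. Let $\ve'$ solve the Stokes problem with $\mathbf f=0$ and $g=\Div\tilde\ve_A$. By \eqref{stokes}, the fields $\ve'$, $\nabla\ve'$ and $\partial_t\ve'$ are uniformly $O(\eps^{k+1})$. Thus $\ve_A:=\tilde\ve_A-\ve'$ takes values in $\cV$, and the residual is $C\eps^k$.

\emph{Step 2: The strain.} It remains to verify the second relation in \eqref{A2} for $\tilde\ve_A$. The function $\partial_\rho\hat\ve_0$ vanishes on $\Gamma_t$ and decays exponentially, and $\dG=\eps(\rho+h)$ near $\Gamma_t$. Taylor expansion in $\dG$ therefore shows that $\partial_t\tilde\ve_A$ and $\nabla\tilde\ve_A$ are bounded, and that near $\Gamma_t$
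\[
\nabla\tilde\ve_A=\bA(\rho,x',t)+O(\omega),\qquad\bA:=\nabla_x\hat\ve_0+\big((\rho+h_1)\partial_\no\partial_\rho\hat\ve_0+\partial_\rho\hat\ve_1\big)\otimes\no .
\]
For the unit tangent $\mathbf t=\no^\perp$ we have $\bA\mathbf t=(\mathbf t\cdot\nabla)\ve$, and $\operatorname{tr}\bA=0$ by Step 1. Hence
\[
\bA+\bA^T=\bQ+b\,(\mathbf t\otimes\no+\no\otimes\mathbf t)
\]
with a bounded function $b(\rho,x',t)$. As $\rho\to\pm\infty$ we have $\bA\to\nabla\ve^\pm$, and so $b\to\ba\cdot\mathbf t/\nu^\pm$. It suffices to show that $\nu(\theta_0)b$ does not depend on $\rho$.

We test the approximate momentum equation with $\bet=\eps\nabla^\perp(\phi(\rho,x',t))$, where $\phi$ is smooth and has compact support in $\rho$. The field $\bet$ is bounded and supported in a layer of width $O(\eps)$, and $\nabla\bet=\eps^{-1}\partial_\rho^2\phi\,\mathbf t\otimes\no+O(1)$. The inertial terms are $O(\eps)$. So is the capillary term, by \eqref{cap} and Lemma~\ref{lem:cA}. The residual contributes $O(\eps^{N-1/2})$. Only the viscous term survives as $\eps\to0$, and it gives
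\[
\int_0^{T_0}\!\!\int_{\Gamma_t}\int_\R\nu(\theta_0)\,b\,\partial_\rho^2\phi\;d\rho\,d\mathcal H^1dt=0 .
\]
Thus $\nu(\theta_0)b$ is affine in $\rho$. Being bounded, it is constant in $\rho$.
\end{proof}

\section{Proof of Main Result}\label{sec:proof}

We fix an admissible family with residual $\cR$ and a weak solution with $|c_{0,\eps}|\le K_0$. By Lemma~\ref{lem:max}, $|c_\eps|,|c_A|\le K$. We write
\begin{gather*}
u:=c_\eps-c_A,\qquad\bU:=\ve_\eps-\ve_A,\qquad\ell:=\lambda_\eps-\lambda_A,\qquad[F]:=F(c_\eps)-F(c_A),\\
m:=m_\eps-m_A,\qquad\bz:=\bz_\eps-\bz_A=\sqrt\eps\nabla u-m\bxi,\qquad y:=y_\eps-y_A=(1-|\bxi|^2)m-\bxi\cdot\bz .
\end{gather*}
Note that $[F]=O(|u|)$ for smooth $F$. Choose $s_0>0$ such that $|q_0'|\ge\sqrt\beta/2$ within distance $2s_0$ of $\pm1$. Let $\Phi$ be smooth, positive on $\R\setminus\{0\}$, equal to $s^2$ near $s=0$, and constant for $|s|\ge s_0$. Then $\Phi(u)\simeq u^2$. The error in the phase field is measured by
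\[
Z(t)^2:=\int e,\qquad e:=\frac12|\bz|^2+\frac12(1-|\bxi|^2)m^2+\omega\,\Phi(u).
\]

\begin{thm}\label{thm:stab}
Let $d\in\{2,3\}$. There are $\eps_0,\gamma_1,C>0$ such that $\eps\le\eps_0$ and $\gamma:=\|\bU(0)\|+Z(0)+\cR\le\gamma_1$ imply
\[
\sup_{0\le t\le T_0}(\|\bU\|+Z)+\big\|\nabla\bU-[1/\nu]\,\ba\otimes\no\big\|_{L^2(\Omega_{T_0})}+\|M_\eps-M_A\|_{L^2(\Omega_{T_0})}+\|\ell\|_{L^2(0,T_0)}\le C\gamma .
\]
\end{thm}
The threshold $\gamma_1$ does not depend on $\eps$.

\subsection{Preparations}

\begin{lem}\label{lem:coerc}
At every time we have
\begin{gather}
|\bz|^2+y^2+\omega^2m^2+\omega u^2\le Ce,\qquad\omega^2u^2\le C\eps e\ \text{ where }|u|\le s_0,\label{C1}\\
\int|u||\eta|\le CZ\|\eta\|_{H^1}\qquad\text{for }\eta\in H^1(\Omega),\label{C2}\\
\|m_\eps\eta\|\le C\big(\|\eta\|_{H^1}+Z\|\eta\|_{L^\infty}\big)\qquad\text{for }\eta\in H^1(\Omega)\cap L^\infty(\Omega).\label{C3}
\end{gather}
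\end{lem}
\begin{proof}
\emph{Ad \eqref{C1}.} The first bound follows from \eqref{G2} and $\eps^2m^2\le C\eps u^2$. Choose $L$ such that $c_A$ is within $s_0$ of $\pm1$ where $|\rho|\ge L$. If $|\rho|\ge L$ and $|u|\le s_0$, then $|q'|\ge\sqrt\beta/4$ between $c_A$ and $c_\eps$, so that $u^2\le C\eps m^2$. If $|\rho|\le L$, then $\omega^2u^2\le C\eps\omega u^2$. In both cases the second bound follows from the first.

\emph{Ad \eqref{C2}.} By \eqref{C1} and \eqref{G4}, the set $\{|u|\le s_0\}$ contributes at most $CZ(\eps\int\omega^{-2}\eta^2)^{1/2}\le CZ\|\eta\|_{H^1}$. On $\mathcal B:=\{|u|>s_0\}$ we have $|\dG|\le Ce$. Hence $\mathcal B\setminus\Gamma_t(\delta)$ has measure at most $CZ^2$ and contributes at most $CZ\|\eta\|$. In $\Gamma_t(\delta)$ we slice as in \cite{FH,HL}. If $\mathcal B_{x'}\subset(-\delta,\delta)$ is the section of $\mathcal B$ along the normal through $x'$, then
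\[
|\mathcal B_{x'}|^2\le4\int_{\mathcal B_{x'}}|r|\,dr\le C\int_{-\delta}^\delta e\,dr,\qquad\sup_{|r|<\delta}\eta^2\le C\int_{-\delta}^\delta(\eta^2+|\partial_r\eta|^2)\,dr .
\]
The Cauchy--Schwarz inequality on $\Gamma_t$ finishes the proof.

\emph{Ad \eqref{C3}.} We have $m_\eps^2=\bxi\cdot\nabla\Psi(c_\eps)+m_\eps y_\eps$. By Young's inequality and Lemma~\ref{lem:cA},
\[
m_\eps^2\le2\bxi\cdot\nabla\Psi(c_\eps)+y_\eps^2\le2\bxi\cdot\nabla\Psi(c_\eps)+C(e+\eps^3).
\]
We multiply by $\eta^2$, integrate by parts, and use that $\Psi(c_\eps)$ is bounded.
\end{proof}

The next lemma is the key to the viscous terms. In general $\|[F]\|$ is much larger than $Z$, but tangential derivatives of $[F]$ are $O(Z)$ in $H^{-1}$. Given $F\in C^\infty(\R)$, we choose constants $a_F,b_F$ such that $F-a_F-b_F\psi$ vanishes at $\pm1$. Then $F=a_F+b_F\psi+P_F'q_0$ with a smooth function $P_F$. We set
\[
g_F:=b_F[\Psi]+\eps\Div([P_F]\bxi).
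\]

\begin{lem}\label{lem:tang}
At every time, $\|[F]-g_F\|\le CZ$. If $\btau$ is a tangential field and $g$ is $[F]$ or $g_F$, then
\begin{equation}\label{tang}
\Big|\int g\,\eta\Big|+\Big|\int g\,\btau\cdot\nabla\eta\Big|\le CZ\|\eta\|_{H^1}\qquad\text{for all }\eta\in H^1(\Omega).
\end{equation}
\end{lem}
\begin{proof}
We drop the index of $b_F$ and $P_F$. We have $[F]=b[\Psi]+[P'q]+O(\eps|u|)$ and $(P'q)(c)=\eps\,\bxi\cdot\nabla P(c)+\sqrt\eps P'(c)y_c$. Hence $[F]-g_F=O(\sqrt\eps|y|+\eps|u|)$, which proves the first claim. The first integral in \eqref{tang} is then covered by \eqref{C2}. For the second it suffices to treat the two summands of $g_F$ and $\eta\in C_0^\infty(\Omega)$.

Since $\btau\cdot\bxi=O(\eps)$, we have $\sqrt\eps|\btau\cdot\nabla u|\le C\sqrt e$ and $|\btau\cdot\nabla c_A|\le C$. Therefore
\begin{equation}\label{tang2}
|\btau\cdot\nabla[\Psi]|\le C(|m_\eps|\sqrt e+|u|),\qquad\eps|\btau\cdot\nabla[P]|\le C\sqrt e .
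\end{equation}
Let $\eta_0\in H^1_0(\Omega)$ solve $-\Delta\eta_0=\btau\cdot\nabla[\Psi]$. As $[\Psi]$ is bounded, the right-hand side is bounded in $W^{-1}_4$, so $\|\eta_0\|_{L^\infty}\le C$. Testing with $\eta_0$ and using \eqref{tang2}, \eqref{C2} and \eqref{C3}, we get
\[
\|\nabla\eta_0\|^2\le CZ\big(\|m_\eps\eta_0\|+\|\nabla\eta_0\|\big)\le CZ\big(\|\nabla\eta_0\|+Z\big).
\]
Hence $\|\btau\cdot\nabla[\Psi]\|_{H^{-1}}\le CZ$. With \eqref{C2} this gives the claim for $[\Psi]$.

The second summand is $\eps\,\bxi\cdot\nabla[P]+O(\eps|u|)$, and
\[
\int(\bxi\cdot\nabla[P])(\btau\cdot\nabla\eta)=\int(\btau\cdot\nabla[P])(\bxi\cdot\nabla\eta)-\int[P]\Div\big(\bxi\,(\btau\cdot\nabla\eta)-\btau\,(\bxi\cdot\nabla\eta)\big).
\]
The second derivatives of $\eta$ cancel in the last term. After multiplication by $\eps$, both terms are $O(Z\|\nabla\eta\|)$ by \eqref{tang2} and \eqref{C1}.
\end{proof}

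From now on let $\gamma\le1$. By \eqref{C3} with $\eta=1$ and $f\le q^2+C\eps^2$, the initial energy is bounded. Hence \eqref{energy} gives
\begin{equation}\label{apriori}
\|\ve_\eps\|+\sqrt\eps\|\nabla c_\eps\|+\|m_\eps\|+\|\bz_\eps\|\le C,\qquad\int_0^{T_0}\Lambda\,dt\le C,\quad\text{where }\Lambda:=1+|\bl'|+\eps^2\|\Delta c_\eps\| .
\end{equation}
For the last bound we used $\eps^2\Delta c_\eps=\eps^2(\partial_tc_\eps+\ve_\eps\cdot\nabla c_\eps)+O(1)$. If $F$ is a smooth function of $s$ and $\alpha$, then Lemma~\ref{lem:cA} yields
\begin{equation}\label{chain}
\dB[F]=F'(c_\eps)\dB u+[F']\dB c_A+\alpha'[\partial_\alpha F]=F'(c_\eps)\dB u+O(\eps\Lambda|u|).
\end{equation}
To express the equation for $u$ we put $r(t):=\|\bR_1\|_{\cV'}+\sqrt\eps\|R_3\|+|R_4|$ and
\[
M:=-\sqrt\eps\Div\bz+\frac{q'(c_\eps)}{\sqrt\eps}\,y,\qquad G:=\frac{M-\ell}{\sqrt\eps},\qquad Y:=\sqrt\eps\,(\dB u+\bU\cdot\nabla c_\eps).
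\]

\begin{lem}\label{lem:eq}
There is $s_1>0$ such that at almost every time
\begin{gather}
M_\eps-M_A=M+O(\eps|u|),\qquad M_\eps\nabla c_\eps-M_A\nabla c_A=M\nabla c_\eps+O(|\bz|+|u|),\label{E1}\\
\|Y+G\|\le C(Z+r),\label{E2}\\
|\ell|\le C(\|G\|+Z)\qquad\text{if }\|u\|_{L^1}\le s_1 .\label{E3}
\end{gather}
\end{lem}
\begin{proof}
\emph{Ad \eqref{E1}.} By \eqref{Mc}, $M_\eps-M_A-M=\eps^{-1/2}[q']y_A=O(\eps|u|)$. The second relation follows because $M_A=O(\eps)$, $\eps|\nabla c_A|\le C$ and $\eps|\nabla u|\le|\bz|+C|u|$.

\emph{Ad \eqref{E2}.} We subtract the two Allen-Cahn equations and use \eqref{tilt} and \eqref{E1}:
\[
\eps(\partial_tu+\ve_A\cdot\nabla u+\bU\cdot\nabla c_\eps)=-(M-\ell)+\big(\Div\bxi+\tfrac2\sigma\bl\big)[q]+O(\eps|u|)-\eps R_3 .
\]
Adding $\eps(\bB-\ve_A)\cdot\nabla u$ and dividing by $\sqrt\eps$, we obtain
\[
Y+G=(\bB-\ve_A)\cdot\bz+\big((\bB-\ve_A)\cdot\bxi+\Div\bxi+\tfrac2\sigma\bl\big)m+O(\sqrt\eps|u|)-\sqrt\eps R_3 .
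\]
The coefficient of $m$ is $O(\omega)$ by \eqref{G3} and \eqref{A2}, and \eqref{C1} applies.

\emph{Ad \eqref{E3}.} As in \cite{Chen}, we recover the multiplier from an inner variation:
\[
\ell\int\bxi\cdot\nabla c_\eps=\int M\,\bxi\cdot\nabla c_\eps-\sqrt\eps\int G\,\bxi\cdot\nabla c_\eps .
\]
On the left, $\int\bxi\cdot\nabla c_\eps=-\int c_\eps\Div\bxi=2|\Gamma_t|+O(\eps+\|u\|_{L^1})\ge|\Gamma_t|$ if $s_1$ is small. The last term is $O(\|G\|)$ by \eqref{apriori}. By \eqref{E1} and \eqref{C2}, the first term on the right is, up to $O(Z)$, the difference of the expressions \eqref{stress} for $c_\eps$ and $c_A$. The integrand in \eqref{stress} is a quadratic form in $(\bz_c,m_c)$ with bounded coefficients. By \eqref{G2}, every monomial containing $m_c$ has a coefficient $O(\omega)$. Since $(\bz_\eps,m_\eps)$ and $(\bz_A,m_A)$ are bounded in $L^2$, the difference is at most $C(\|\bz\|+\|\omega m\|)\le CZ$.
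\end{proof}

\subsection{The Velocity Corrector}

In view of \eqref{visc} we look for a solenoidal field whose gradient is close to $[1/\nu]\,\ba\otimes\no$. Let $g:=g_{1/\nu}=b[\Psi]+\eps\Div([P]\bxi)$, and define $\we(t)\in\cV$ by
\begin{equation}\label{defw}
\int\nabla\we:\nabla\bet=\int g\,(\ba\otimes\no):\nabla\bet\qquad\text{for all }\bet\in\cV .
\end{equation}
We use $g$ rather than $[1/\nu]$ because its time derivative is controlled by the dissipation.

\begin{prop}\label{prop:w}
We have $\we\in L^\infty(0,T_0;\cV)\cap C([0,T_0];L^2)\cap H^1(0,T_0;\cV')$. At every time,
\begin{equation}\label{W1}
\|\we\|+\big\|\nabla\we-[1/\nu]\,\ba\otimes\no\big\|+\|\we\cdot\bxi\|_{H^1}+\|\we\cdot\nabla\vartheta\|_{H^1}\le CZ .
\end{equation}
At almost every time and for all $\bet\in\cV$,
\begin{gather}
\|\we\|_{L^\infty}^2\le C\Lambda,\label{W2}\\
|\langle\partial_t\we,\bet\rangle|\le C\Big(\|Y\|\|\bet\|^{\frac12}\|\nabla\bet\|^{\frac12}+(Z+\|\bU\|)\|\nabla\bet\|+\Lambda Z\|\bet\|\Big).\label{W3}
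\end{gather}
\end{prop}
\begin{proof}
\emph{Step 1: Duality.} Since $g\in L^\infty(0,T_0;L^2)$, we have $\we\in L^\infty(0,T_0;\cV)$. For $\bet\in\cV$ let $\varrho:=(\ba\otimes\no):\nabla\mathcal A^{-1}\bet$. By \eqref{stokes} and \eqref{interp},
\begin{equation}\label{rho}
\|\varrho\|_{H^1}+\|\partial_t\varrho\|_{H^1}\le C\|\bet\|,\qquad\|\varrho\|_{H^2}\le C\|\nabla\bet\|,\qquad\|\varrho\|_{L^\infty}\le C\|\bet\|^{\frac12}\|\nabla\bet\|^{\frac12}.
\end{equation}
Testing \eqref{defw} with $\mathcal A^{-1}\bet$ gives
\begin{equation}\label{dual}
(\we,\bet)=\int g\varrho=b\int[\Psi]\varrho-\eps\int[P]\,\bxi\cdot\nabla\varrho .
\end{equation}
Hence $\we\in C([0,T_0];L^2)$, and $\|\we\|\le CZ$ by \eqref{tang}.

\emph{Step 2: The gradient.} Let $\bA=g\,a_i\no$ be the $i$-th row of $g\,\ba\otimes\no$, extended by zero to $\R^d$. Since $\no$ is a gradient,
\[
\partial_jA_l-\partial_lA_j=(n_l\partial_j-n_j\partial_l)(g\,a_i),
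\]
which is a tangential derivative. By \eqref{tang}, both $\bA$ and $\partial_jA_l-\partial_lA_j$ are $O(Z)$ in $H^{-1}(\R^d)$. Let $\phi_i:=-(1-\Delta)^{-1}\Div\bA$ on $\R^d$. Then
\[
(1-\Delta)(A_l-\partial_l\phi_i)=A_l-\sum_j\partial_j(\partial_jA_l-\partial_lA_j),
\]
so that $\|\phi_i\|_{L^2(\R^d)}+\|\bA-\nabla\phi_i\|_{L^2(\R^d)}\le CZ$. Thus $\tilde\we:=\zeta_1(\dG)(\phi_1,\dots,\phi_d)\in H^1_0(\Omega)^d$ satisfies $\|\nabla\tilde\we-g\,\ba\otimes\no\|\le CZ$. Taking the trace gives $\|\Div\tilde\we\|\le CZ$, because $\ba\cdot\no=0$. By \eqref{stokes} we can make $\tilde\we$ solenoidal by subtracting a field that is $O(Z)$ in $H^1_0$. As $\we$ minimizes $\|\nabla\bet-g\,\ba\otimes\no\|$ over $\bet\in\cV$, and $\|g-[1/\nu]\|\le CZ$, the second term in \eqref{W1} is $O(Z)$.

Since $\ba\cdot\bxi=O(\eps)$, it follows that $\|(\nabla\we)^T\bxi\|\le CZ+C\eps\|u\|\le CZ$. The same holds for $\nabla\vartheta$. This completes the proof of \eqref{W1}.

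\emph{Step 3: The supremum.} By \eqref{stokes}, \eqref{interp} and the $H^2$-estimate for the Neumann problem,
\[
\|\we\|_{L^\infty}^2\le C\|g\|_{L^4}^2\le C(1+\eps^2\|\nabla c_\eps\|_{L^4}^2)\le C(1+\eps^2\|\Delta c_\eps\|).
\]

\emph{Step 4: The time derivative.} The right-hand side of \eqref{dual} is absolutely continuous in time, and
\[
\frac d{dt}(\we,\bet)=\int g\,\partial_t\varrho-\eps\int[P]\,\partial_t\bxi\cdot\nabla\varrho+b\int\varrho\,\partial_t[\Psi]-\eps\int(\bxi\cdot\nabla\varrho)\,\partial_t[P].
\]
The first two terms are $O(Z\|\bet\|)$. For the other two we write \eqref{chain} as
\[
\partial_t[F]=\eps^{-\frac12}F'(c_\eps)Y-\Div(F(c_\eps)\bU)-\bB\cdot\nabla[F]+O(\eps\Lambda|u|)
\]
and integrate the two middle terms by parts. For $F=\Psi$ the first term is $m_\eps Y$. Using \eqref{apriori} and \eqref{C2}, we find
\begin{align*}
\Big|\int\varrho\,\partial_t[\Psi]\Big|&\le C\big(\|Y\|\|\varrho\|_{L^\infty}+\|\bU\|\|\varrho\|_{H^1}+Z\|\varrho\|_{H^2}+\Lambda Z\|\varrho\|\big),\\
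\eps\Big|\int(\bxi\cdot\nabla\varrho)\,\partial_t[P]\Big|&\le C\big(\sqrt\eps\|Y\|\|\varrho\|_{H^1}+\eps(\|\bU\|+\|u\|)\|\varrho\|_{H^2}+\Lambda Z\|\varrho\|_{H^1}\big).
\end{align*}
With \eqref{rho} and Poincar\'e's inequality this gives \eqref{W3}. For fixed $\eps$ we have $\|Y\|,\Lambda\in L^2(0,T_0)$, and hence $\partial_t\we\in L^2(0,T_0;\cV')$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stab}}

We put
\[
\bphi:=\bU-\we,\qquad\cL:=\tfrac12\|\bphi\|^2+Z^2 .
\]
By \eqref{W1} we have $\cL\simeq\|\bU\|^2+Z^2$. Let $T_\eps\le T_0$ be maximal such that $\|u\|_{L^1}\le s_1$ on $[0,T_\eps]$. By \eqref{C2} and continuity, $T_\eps>0$ if $\gamma_1$ is small. We work on $[0,T_\eps]$.

\medskip\noindent\emph{Step 1: Differentiation in time.} At almost every time we have $\ve_\eps\in\cV$, $\partial_t\ve_\eps\in\cV'$, $c_\eps\in H^2$ and $\partial_tc_\eps\in L^2$. At such times we denote by a dot the derivative obtained by the formal rules
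\[
\big(\tfrac12\|\ve_\eps\|^2\big)^{\cdot}=\langle\partial_t\ve_\eps,\ve_\eps\rangle,\qquad\big(\tfrac12\|\nabla c_\eps\|^2\big)^{\cdot}=-(\Delta c_\eps,\partial_tc_\eps).
\]
By \eqref{NS}, \eqref{AC} and conservation of mass, $-\dot E_\eps$ is the dissipation rate in \eqref{energy}. With $\tilde\ve:=\ve_A+\we$ we can write
\begin{equation}\label{split}
\cL=E_\eps-(\ve_\eps,\tilde\ve)+\tfrac12\|\tilde\ve\|^2+\int\mathcal F(c_\eps,x,t)
\end{equation}
for a smooth function $\mathcal F$. Indeed, the terms of $Z^2$ that are linear in $\nabla c_\eps$ take this form after an integration by parts. The last three terms in \eqref{split} are absolutely continuous and obey the product and chain rules. For $(\ve_\eps,\tilde\ve)$ this follows by mollification in time, because $\ve_\eps\in L^2(\cV)$, $\partial_t\ve_\eps\in L^{4/3}(\cV')$, $\tilde\ve\in L^\infty(\cV)$ and $\partial_t\tilde\ve\in L^2(\cV')$. Therefore \eqref{energy} implies
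\begin{equation}\label{formal}
\cL(t)\le\cL(0)+\int_0^t\dot\cL\,dt'\qquad\text{for all }t .
\end{equation}
At a fixed time, $(Z^2)^{\cdot}$ depends continuously on $(c_\eps,\partial_tc_\eps)\in H^2\times L^2$. We may thus compute it as if $c_\eps$ were smooth.

\medskip\noindent\emph{Step 2: The interfacial error.} Let $e_1:=\frac12|\bz|^2+\frac12(1-|\bxi|^2)m^2$. We have
\[
\dB\bz=\sqrt\eps\,\nabla\dB u-(\dB m)\bxi-(\nabla\bB)^T\bz-m\big(\dB\bxi+(\nabla\bB)^T\bxi\big).
\]
With \eqref{G1} and \eqref{C1} this gives $\dB e_1=\sqrt\eps\,\bz\cdot\nabla\dB u+y\,\dB m+O(e)$. By \eqref{chain},
\[
y\,\dB m=\eps^{-\frac12}q'(c_\eps)\,y\,\dB u+O(\Lambda e).
\]
Since $\bB$ and the normal component of $\bz$ vanish on $\partial\Omega$, and $\int\bU\cdot\nabla c_\eps=0$, we obtain
\[
\Big(\int e_1\Big)^{\cdot}=\int M\,\dB u+O(\Lambda Z^2)=\int GY+\ell\int\dB u-\int M\,\bU\cdot\nabla c_\eps+O(\Lambda Z^2).
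\]
Conservation of mass and \eqref{C2} give $\int\dB u=-R_4-\int u\Div\bB=O(Z+r)$. By \eqref{E2} and \eqref{E3} we conclude that
\begin{equation}\label{S2}
\Big(\int e_1\Big)^{\cdot}\le-\|G\|^2-\int M\,\bU\cdot\nabla c_\eps+C(\|G\|+Z)(Z+r)+C\Lambda Z^2 .
\end{equation}

\medskip\noindent\emph{Step 3: The bulk error.} We have $\dB\omega=0$ and $\dB u=\eps^{-1/2}Y-\bU\cdot\nabla c_A-\bU\cdot\nabla u$. Hence
\[
\Big(\int\omega\Phi(u)\Big)^{\cdot}=\int\omega\Phi(u)\Div\bB+\int\frac{\omega\Phi'(u)}{\sqrt\eps}\big(Y-\bU\cdot(\bz_A+m_A\bxi)\big)+\int\Phi(u)\,\bU\cdot\nabla\omega .
\]
As $\Phi'(u)=0$ for $|u|\ge s_0$, \eqref{C1} gives $\eps^{-1/2}\|\omega\Phi'(u)\|\le CZ$. By Lemma~\ref{lem:cA} we have $m_A^2\le C\eps\omega^{-2}$, so $\|m_A\bU\cdot\bxi\|\le C\|\bU\cdot\bxi\|_{H^1}$ by \eqref{G4}. The last integrand is at most $C|u||\bU\cdot\nabla\vartheta|$, and \eqref{C2} applies. Finally, \eqref{W1} gives
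\[
\|\bU\|+\|\bU\cdot\bxi\|_{H^1}+\|\bU\cdot\nabla\vartheta\|_{H^1}\le C(Z+\|\nabla\bphi\|).
\]
Altogether,
\begin{equation}\label{S3}
\Big(\int\omega\Phi(u)\Big)^{\cdot}\le CZ\big(Z+\|Y\|+\|\nabla\bphi\|\big).
\end{equation}

\medskip\noindent\emph{Step 4: The velocity error.} We subtract the two momentum equations and test with $\bphi$:
\[
\big(\tfrac12\|\bphi\|^2\big)^{\cdot}=-\langle\partial_t\we+\bR_1+\bR_2,\bphi\rangle-I_1-I_2+I_3 .
\]
The convective term is
\[
I_1=\int(\ve_\eps\cdot\nabla\bU+\bU\cdot\nabla\ve_A)\cdot\bphi=-\int\big((\ve_A+\bU)\cdot\nabla\bphi\big)\cdot\we-\int(\bU\cdot\nabla\bphi)\cdot\ve_A .
\]
By \eqref{W1} and \eqref{W2}, $|I_1|\le C\sqrt{\Lambda\cL}\,\|\nabla\bphi\|$. By \eqref{visc} and \eqref{A2}, the viscous term is
\[
I_2=\int2\nu(c_\eps)|D\bphi|^2+\int\nu(c_\eps)\big(2D\we-[1/\nu]\bS\big):D\bphi+\int[\nu]\big(\bQ+O(\omega)\big):D\bphi .
\]
We estimate the second integral by \eqref{W1}, the term with $\bQ$ by \eqref{jump} and \eqref{tang}, and the remainder by $\|\omega u\|\le CZ$. With $\nu_0:=\min_{[-K,K]}\nu$ and $2\|D\bphi\|^2=\|\nabla\bphi\|^2$ we get
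\[
I_2\ge\nu_0\|\nabla\bphi\|^2-CZ\|\nabla\bphi\| .
\]
By \eqref{cap}, \eqref{E1} and \eqref{C2}, the capillary term is
\[
I_3=\int\big(M_\eps\nabla c_\eps-M_A\nabla c_A+[\Psi]\nabla\Div\bxi\big)\cdot\bphi=\int M\,\bphi\cdot\nabla c_\eps+O(Z\|\nabla\bphi\|).
\]

\medskip\noindent\emph{Step 5: Conclusion.} Since $\int\we\cdot\nabla c_\eps=0$, the terms containing $M$ in $I_3$ and \eqref{S2} add up to
\[
-\int M\,\we\cdot\nabla c_\eps=-\int G\,\we\cdot(\bz+\bz_A+m_\eps\bxi).
\]
By \eqref{C3}, \eqref{W1} and \eqref{W2} this is at most
\[
C\|G\|\big(Z\|\we\|_{L^\infty}+\|\we\|+\|\we\cdot\bxi\|_{H^1}\big)\le C\sqrt\Lambda\,Z\|G\| .
\]
We collect Steps 2 to 4 and use \eqref{W3} and \eqref{E2}:
\begin{align*}
\dot\cL+\|G\|^2+\nu_0\|\nabla\bphi\|^2&\le C(\|G\|+\|\nabla\bphi\|)\big(\sqrt{\Lambda\cL}+r\big)+C\|G\|\|\bphi\|^{\frac12}\|\nabla\bphi\|^{\frac12}\\
&\quad+C(\Lambda\cL+r^2)+\|\bR_2\|\|\bphi\| .
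\end{align*}
Young's inequality and $\|\bphi\|\le\cR+\cL/\cR$ lead to
\[
\dot\cL+\tfrac12\|G\|^2+\tfrac{\nu_0}2\|\nabla\bphi\|^2\le\big(C\Lambda+\cR^{-1}\|\bR_2\|\big)\cL+Cr^2+\cR\|\bR_2\| .
\]
The coefficient of $\cL$ is bounded in $L^1(0,T_0)$ by \eqref{apriori}. Thus \eqref{formal} and Gronwall's inequality give
\begin{equation}\label{final}
\sup_{0\le t\le T_\eps}\cL+\int_0^{T_\eps}\big(\|G\|^2+\|\nabla\bphi\|^2\big)dt\le C\gamma^2 .
\end{equation}
By \eqref{C2} we have $\|u\|_{L^1}\le C\gamma\le s_1/2$ on $[0,T_\eps]$ if $\gamma_1$ is small. As $\|u\|_{L^1}$ is continuous in time, $T_\eps=T_0$. The theorem follows from \eqref{final}, \eqref{W1}, \eqref{E3}, \eqref{E1} and $M=\sqrt\eps\,G+\ell$.\qed

\subsection{Proof of Theorem \ref{thm:main}, Corollary \ref{cor:main} and Theorem \ref{thm:high}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We take the family from Theorem~\ref{thm:approx}, part 1. At $t=0$ we have $\bxi=\bxi_0$ and $\tilde c=c_{0,\eps}-\alpha/\beta$. Let $\tilde m:=q_0(\tilde c)/\sqrt\eps$. The three middle terms in \eqref{E0} add up to
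\[
\tfrac12|\sqrt\eps\nabla\tilde c-\tilde m\bxi|^2+\tfrac12(1-|\bxi|^2)\tilde m^2 .
\]
Since $\int\bxi\cdot\nabla\psi(\tilde c)=O(1)$, we also have $\|\tilde m\|^2+E_\eps(0)\le C(1+\cE_\eps)$. By \eqref{tilt}, the function $q_1+q_0'/\beta$ is $O(|q_0|)$. Taylor's formula then gives $|m_\eps-\tilde m|\le C(\eps|\tilde m|+\eps^{3/2})$. Hence $\|\bz_\eps\|+\|\vartheta m_\eps\|\le C\gamma_\eps$ at $t=0$. Treating the layer $|\dG|\le\eps$ separately, we also get $\int\omega(c_{0,\eps}-\chi)^2\le C\gamma_\eps^2$. On the other hand, Lemma~\ref{lem:cA}, \eqref{G4} and \eqref{A2} show that at all times
\begin{equation}\label{Aclose}
\|\bz_A\|+\|\vartheta m_A\|+\|\omega^{\frac12}(c_A-\chi)\|+\|c_A-\chi\|_{L^1}+\|\ve_A-\ve\|\le C\eps .
\end{equation}
Therefore $\gamma\le C\gamma_\eps$, and Theorem~\ref{thm:stab} applies if $\gamma_\eps\le\gamma_0$ for a suitable $\gamma_0>0$. In this case \eqref{main1} follows from \eqref{C2} and \eqref{Aclose}, and \eqref{main2} follows from \eqref{A3}. The bound for $\lambda_\eps$ follows from $\|\lambda_A-\lambda_0\|_{L^1}\le C\eps$. If $\gamma_\eps>\gamma_0$, then \eqref{energy} bounds the left-hand sides of \eqref{main1} and \eqref{main2} by $C(1+\cE_\eps)^{1/2}\le C\gamma_\eps$.

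For the non-conserving system we set $\lambda_\eps=\lambda_0=\lambda_A=\bl=0$ and $h=0$, and we drop $R_4$ from the residual. Lemma~\ref{lem:max} remains true because $f'F'\ge0$ in its proof. Conservation of mass and volume was used only to estimate $R_4$ and in terms carrying a factor $\lambda_\eps$ or $\ell$. The quantity $R_4$ entered only with the factor $\ell$. All these terms now vanish, and the rest of the proof is unchanged.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
With $\lambda_*=0$ we have
\[
\cE_\eps=E_\eps(0)-(\ve_{0,\eps},\ve(0))+\tfrac12\|\ve(0)\|^2+\int\psi(c_{0,\eps})\Div\bxi_0+o(1).
\]
The last integral tends to $-\sigma|\Gamma_0|$, so \eqref{enconv} gives $\cE_\eps\to0$. We apply Theorem~\ref{thm:main} and note that
\begin{equation}\label{layer}
\|1/\nu(c_\eps)-1/\nu(\chi)\|^2\le C\|c_\eps-\chi\|_{L^1}.
\end{equation}
Hence the layer term in \eqref{main2} tends to zero as well.
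\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
We take the family from Theorem~\ref{thm:approx}, part 2. Since $Z\le C(\eps^{-1/2}\|u\|+\eps^{1/2}\|\nabla u\|)$, assumption \eqref{highdata} gives $\gamma\le C\eps^k$. Thus Theorem~\ref{thm:stab} applies for small $\eps$. From $\sqrt\eps\nabla u=\bz+m\bxi$ and Lemma~\ref{lem:coerc} we get
\[
\|u\|_{L^1}+\sqrt\eps\big(\|u\|+\|\omega\nabla u\|+\|\nabla_\tau u\|_{L^2(\Gamma_t(\delta))}\big)\le CZ .
\]
The bound for $\nabla\bU$ follows because $\|[1/\nu]\|\le C\|u\|$. Finally, $\eps^2\|\Delta u\|\le\eps\|M_\eps-M_A\|+C\|u\|$ by \eqref{Mc}, and the $H^2$-estimate for the Neumann problem gives the bound for $\nabla^2u$.
\end{proof}

\appendix
\section{Optimality}\label{app}

\begin{prop}
In Theorem~\ref{thm:main} let $\cE_\eps=O(\eps^2)$. Then $\|c_\eps-\chi\|_{L^1(\Omega)}\simeq\eps$ for all $t\in[0,T_0]$ and small $\eps$. If $\nu$ is not constant on $[-1,1]$ and $\ba\not\equiv0$, then also $\|\nabla(\ve_\eps-\ve)\|_{L^2(\Omega_{T_0})}\simeq\eps^{1/2}$.
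\end{prop}
\begin{proof}
The upper bounds follow from \eqref{main1}, \eqref{main2} and \eqref{layer}. Let $F$ be smooth and not constant on $[-1,1]$, and let $\mathbf b$ be a smooth vector field. Let $J$ be a primitive of $\min_\pm|F(s)-F(\pm1)|$. Then $J(1)>J(-1)$ and $0\le J'(c_\eps)\le|F(c_\eps)-F(\chi)|$. Integration by parts and \eqref{main1} give
\[
\int|\mathbf b|^2\zeta(\dG)\,\no\cdot\nabla J(c_\eps)=(J(1)-J(-1))\int_{\Gamma_t}|\mathbf b|^2\,d\mathcal H^{d-1}+O(\eps).
\]
By \eqref{energy}, the left-hand side is at most $C\eps^{-1/2}\|(F(c_\eps)-F(\chi))\mathbf b\|$. With $F(s)=s$ and $|\mathbf b|=1$ we obtain $\eps\le C\|c_\eps-\chi\|^2\le C\|c_\eps-\chi\|_{L^1}$. With $F=1/\nu$ and $\mathbf b=\ba$, integration in time shows that the layer term in \eqref{main2} has norm at least $\eps^{1/2}/C$. The second claim now follows from \eqref{main2}.
\end{proof}

\begin{prop}
For $d=2$ and $d=3$, Corollary~\ref{cor:main} is false if \eqref{enconv} is replaced by $\sup_\eps E_\eps(0)<\infty$.
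\end{prop}
\begin{proof}
Let $\Omega$ be the ball of radius $4$ about the origin. The unit ball together with $\ve=0$ is a stationary solution of \eqref{L1}--\eqref{L3}. We denote its phase function by $\chi$. The sets $\Omega^+(t)=\{|x|<r_1\}\cup\{r_2<|x|<r_3\}$, with $\ve=0$ and a piecewise constant pressure, also form a solution, provided that $0<r_1<r_2<r_3<4$ and
\[
r_i'=(-1)^{i+1}\bar H-\frac{d-1}{r_i},\qquad\bar H:=(d-1)\frac{r_1^{d-2}-r_2^{d-2}+r_3^{d-2}}{r_1^{d-1}+r_2^{d-1}+r_3^{d-1}} .
\]
This system is smooth near $(r_1,r_2,r_3)=(1,2,2)$, and at this point $(r_3-r_2)'=2\bar H>0$. Hence there are $T_0,\kappa>0$ such that, for all large $j$, the solution starting from $(1,2,2+1/j)$ exists on $[0,T_0]$ and satisfies $\frac12<r_1<\frac32<r_2<r_3<3$ and $r_3-r_2\ge\kappa t$. Let $\chi_j$ be its phase function and $\Gamma^j$ its interface.

For fixed $j$ we take the radial data $c_{0,\eps}=\theta_0(\bar\vartheta(d_{\Gamma^j})/\eps)$ and $\ve_{0,\eps}=0$. Equation \eqref{AC} with $\ve_\eps=0$ has a radial strong solution, which is global by Lemma~\ref{lem:max}. Its capillary force is radial and therefore a gradient. So $(0,c_\eps)$ is a weak solution of \eqref{NS}--\eqref{BC}. As $\eps\to0$ we have $E_\eps(0)\to\sigma|\Gamma^j_0|$. By Theorem~\ref{thm:main}, applied to $\Gamma^j$, we can choose $\eps_j\to0$ such that
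\[
\sup_{0\le t\le T_0}\|c_{\eps_j}-\chi_j\|_{L^1}\le1/j,\qquad E_{\eps_j}(0)\le\sigma|\Gamma^j_0|+1\le C .
\]
Then $c_{0,\eps_j}\to\chi$ in $L^1(\Omega)$, but $\liminf_j\|c_{\eps_j}(t)-\chi\|_{L^1}>0$ for every $t\in(0,T_0]$.
\end{proof}

\end{document}
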